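\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}

\title{Constant-Factor Parameterized Approximation for\\
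Directed Steiner Network in Planar and Minor-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Directed Steiner Network} problem (\textsc{DSN}), also called
\textsc{Directed Steiner Forest}, asks for a cheapest subgraph of an $n$-vertex
digraph that contains a directed path for each of $k$ given terminal pairs. In
general digraphs, Gap-ETH rules out approximation ratio $k^{1/4-o(1)}$ in time
$f(k)n^{\Oh(1)}$ (Dinur and Manurangsi, ITCS 2018). In planar digraphs the
problem remains W[1]-hard, and Chekuri and Jain (SODA 2025) gave a
polynomial-time $\Oh(\log^6k)$-approximation.

We show that planar \textsc{DSN} has a constant-factor approximation in
fixed-parameter time. More generally, for digraphs whose underlying graph
excludes $K_h$ as a minor, we give a deterministic algorithm with ratio
$2^{\Oh(h^2)}$ and running time $2^{\Oh_h(k^4\log k)}n^{\Oh(1)}$. The costs and
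the pattern of demands are arbitrary. The algorithm first buys $\Oh_h(k)$
directed paths that can be completed cheaply by point-to-point connections. It
then finds these connections by solving monotone constraint satisfaction
problems.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many network design problems in directed graphs resist both polynomial-time
approximation and exact fixed-parameter algorithms. For such a problem one can
still look for a \emph{parameterized approximation}: an algorithm that runs in
time $f(k)n^{\Oh(1)}$ for a parameter $k$ and returns a solution whose cost is
within a constant factor of the optimum. See~\cite{FKLM} for a survey of this
area.

We study the \textsc{Directed Steiner Network} problem (\textsc{DSN}). The input
is a digraph $G$ on $n$ vertices, a nonnegative cost $c(e)$ for every arc $e$,
and $k$ ordered pairs of \emph{terminals} $(s_1,t_1),\ldots,(s_k,t_k)$. A
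\emph{solution} is a subgraph of $G$ in which $t_i$ is reachable from $s_i$ for
every $i$. We write $\opt$ for the minimum total cost of a solution, and we take
$k$ as the parameter.

If all the pairs have the same source, \textsc{DSN} becomes \textsc{Directed
Steiner Tree}, which is solvable in time $3^kn^{\Oh(1)}$~\cite{DW}. If all
terminals are to be strongly connected, two such trees give a
$2$-approximation~\cite{CHK}. Arbitrary demands are much harder. They can be
handled exactly in time $n^{\Oh(k)}$~\cite{FR}, but under Gap-ETH no algorithm
with running time $f(k)n^{\Oh(1)}$ achieves ratio $k^{1/4-o(1)}$~\cite{DM}.

Planarity does not help exact algorithms: under ETH, there is no
$f(k)n^{o(k)}$-time algorithm even for planar acyclic digraphs~\cite{CFHM}. It
does help approximation. Following the $\Oh(\log k)$-approximation of Friggstad
and Mousavi~\cite{FM} for planar \textsc{Directed Steiner Tree}, Chekuri and
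Jain~\cite{CJ} gave a polynomial-time $\Oh(\log^6k)$-approximation for planar
\textsc{DSN}. This has recently been extended to length
constraints~\cite{CJ2,HHJK}. Chitnis, Feldmann and Manurangsi~\cite{CFM} gave a
parameterized approximation scheme for planar digraphs that are
\emph{bidirected}, meaning that every arc has a reverse arc of the same cost.
Without this symmetry, to our knowledge, no ratio independent of $k$ was known in
fixed-parameter time.

\begin{problem}
Does \textsc{Directed Steiner Network} in planar digraphs have a constant-factor
approximation algorithm with running time $f(k)n^{\Oh(1)}$?
\end{problem}

\paragraph*{Our contribution.}
We answer this question affirmatively, and we do so for every proper minor-closed
class. Call a digraph \emph{$K_h$-minor-free} if its underlying undirected graph
is. The notation $\Oh_h(\cdot)$ hides factors that depend only on $h$.

\begin{theorem}\label{thm:main}
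Given an instance of \textsc{DSN} with $k$ pairs in a $K_h$-minor-free digraph,
one can deterministically find a solution of cost at most
$2^{\Oh(h^2)}\cdot\opt$ in time $2^{\Oh_h(k^4\log k)}n^{\Oh(1)}$.
\end{theorem}

Planar digraphs are covered by $h=5$. The exponent of $n$ does not depend on $h$.
The ratio given by our proof is very large already for $h=5$, and we have not
tried to optimize it. Note also that the excluded minor is a condition on the
\emph{input}. There is a different variant in which the input is arbitrary and
one competes with the best planar solution. Chitnis and Feldmann~\cite{CF}
excluded a parameterized $(2-\eps)$-approximation for that variant under Gap-ETH,
and Theorem~\ref{thm:main} does not apply to it.

The proof has two independent parts, which meet in the following notion. We
abbreviate ``directed path'' to \emph{dipath}.

\begin{definition}[Skeleton]
A \emph{skeleton} is a family $\Qq$ of dipaths of $G$, not necessarily disjoint,
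that contains the one-vertex dipath of every terminal. We write $G_\Qq$ for the
union of these dipaths and $c(\Qq)$ for the cost of $G_\Qq$.

A \emph{link} is an ordered pair $(x,y)$ of vertices of $G_\Qq$. Its cost is the
distance $\dist(x,y)$ in $G$. A set of links \emph{completes} $\Qq$ if adding the
links to $G_\Qq$ as arcs makes every $t_i$ reachable from $s_i$. The minimum
total cost of such a set is denoted by $\ext(\Qq)$.
\end{definition}

Every link is paid for separately, even if the corresponding shortest paths
overlap. So $\ext(\Qq)$ measures the cost of solutions in which demands merge and
split only on the skeleton. The first part of the proof shows that, for a
suitable small skeleton, this restriction loses only a constant factor.

\begin{theorem}\label{thm:skeleton}
Given an instance of \textsc{DSN} in a $K_h$-minor-free digraph, one can compute
in time $2^{\Oh_h(k\log k)}n^{\Oh(1)}$ a list of $2^{\Oh_h(k\log k)}$ skeletons,
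each with $\Oh_h(k)$ dipaths, such that some skeleton $\Qq$ on the list satisfies
$c(\Qq)+\ext(\Qq)\le 2^{\Oh(h^2)}\cdot\opt$.
\end{theorem}

The difficulty is that the skeleton cannot be taken from an optimum solution,
because guessing each vertex costs a factor $n$ in the running time. We use
Steiner trees instead, and these need not resemble the optimum at all.

Cut the paths of the optimum at the vertices bought so far, and call the
resulting subpaths \emph{ears}. We group the ears into clusters of bounded
overlap, each held together by walks that change direction a bounded number of
times. If the ears of a cluster end on few dipaths of the skeleton, then they can
be replaced by cheap links. Otherwise we buy a tree that avoids the earlier trees
and is adjacent to the same parts of them as the cluster. The cluster itself
certifies that this tree is cheap. We cut the ears at the new tree and recurse.
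Each round adds one branch set to a complete bipartite minor, so the recursion
has depth at most $h$. By comparison, the separator recursions of~\cite{FM,CJ}
have depth logarithmic in~$k$.

Trees with few changes of direction go back to Thorup's work on planar
reachability~\cite{Thorup}, and they were applied to \textsc{DSN} in~\cite{CJ}.
Both papers also use the observation that only the earliest entry to a dipath and
the latest exit from it matter. Our clustering is a form of the iterated
breadth-first layering of Klein, Plotkin and Rao~\cite{KPR}. Versions of this
method are known for strong diameter~\cite{AGMW} and for intersection graphs of
connected subgraphs~\cite{Lee,ABD}; we prove the version we need.

The second part of the proof works in every digraph.

\begin{theorem}\label{thm:complete}
Given an instance of \textsc{DSN} and a skeleton $\Qq$ with $q$ dipaths, one can
find a solution of cost at most $c(\Qq)+5\,\ext(\Qq)$ in time
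$(kq)^{\Oh(k^4)}n^{\Oh(1)}$.
\end{theorem}

Here we first reduce the number of links to $\Oh(k^4)$ by examining triples of
unique shortest paths, a device familiar from distance preservers~\cite{Bodwin}.
We then guess a \emph{combinatorial type}, which records the rounded cost of each
link and the dipaths on which its ends lie. Enumerating types with rounded
weights, and realizing each type through a binary constraint satisfaction problem
(\textsc{2-CSP}), is a technique used by Cslovjecsek, Pilipczuk and
W\k{e}grzycki~\cite{CPW} for packing axis-parallel segments. Our constraint graphs
may have large treewidth. However, the constraints are monotone along the
dipaths, so the propagation algorithm for ordered domains~\cite{JC} solves them.

\section{Preliminaries}\label{sec:prelim}

Digraphs have no loops or parallel arcs, but opposite arcs are allowed. The words
\emph{connected}, \emph{adjacent}, \emph{tree} and \emph{minor} refer to the
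underlying undirected graph. In particular, two disjoint vertex sets are adjacent
if an arc joins them in either direction. Connected sets are nonempty. A dipath
may consist of a single vertex, and $P[x,y]$ denotes the part of a dipath $P$
from $x$ to $y$. For a family $\Pp$ of subgraphs, $c(\Pp)$ is the cost of their
union, with every arc counted once.

We let $T$ be the set of terminals. We assume that $k\ge2$ and $h\ge3$, and that
each $t_i$ is different from $s_i$ and reachable from it. Running times omit
factors polynomial in the encoding length of the costs.

A \emph{walk} may traverse arcs in either direction. A \emph{run} is a walk,
possibly without arcs, that traverses all its arcs forwards or all its arcs
backwards. A \emph{$j$-zigzag} is a concatenation of at most $j$ runs. Subwalks
and reversals of $j$-zigzags are $j$-zigzags, and an $i$-zigzag followed by a
$j$-zigzag is an $(i+j)$-zigzag. A path that is a $j$-zigzag is a union of at
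most $j$ dipaths.

We use two classical results. The first is the Dreyfus--Wagner algorithm in its
standard directed form.

\begin{theorem}[\cite{DW}]\label{thm:dw}
Given an $N$-vertex digraph with nonnegative arc costs, a root and $y$ target
vertices, one can in time $3^yN^{\Oh(1)}$ find a cheapest subgraph in which all
targets are reachable from the root, or report that none exists.
\end{theorem}

\begin{theorem}[\cite{Mader}]\label{thm:mader}
A simple $K_h$-minor-free graph on $N$ vertices has at most $2^hN$ edges.
\end{theorem}

\section{Finding a skeleton}\label{sec:skeleton}

This section is devoted to Theorem~\ref{thm:skeleton}. Throughout it, $G$ is
$K_h$-minor-free and
\[
a=2^h,\qquad p=3^h,\qquad w=4^h.
\]

\subsection{Clustering dipaths}

Call a subgraph $X$ of $G$ \emph{shallow} if it has a vertex from which every
vertex of $X$ can be reached by a $2^{h-1}$-zigzag within $X$. Shallow subgraphs
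are connected.

\begin{lemma}\label{lem:cover}
For every family $\Pp$ of dipaths in $G$ there is a family $\Xx$ of shallow
subgraphs of $\bigcup\Pp$, called \emph{clusters}, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item every dipath of $\Pp$ is contained in some cluster;
\item $\Xx$ can be partitioned into at most $p$ classes, each consisting of
pairwise vertex-disjoint clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_{h-1}=0$ and $p_\ell=3p_{\ell+1}+1$, so that $p_0\le p$. We prove the
following statement for $\ell=h-1,h-2,\ldots,0$.
\begin{quote}
Let $Z_1,\ldots,Z_\ell$ be pairwise disjoint and pairwise adjacent connected
vertex sets. Let $\Rr$ be a family of nonempty subgraphs. Suppose that every
$R\in\Rr$ is disjoint from and adjacent to each $Z_j$, and that any two vertices
of $R$ are joined by a $2^\ell$-zigzag in $R$. Then there are at most $p_\ell$
classes of vertex-disjoint shallow subgraphs of $\bigcup\Rr$ such that every
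$R\in\Rr$ is contained in one of these subgraphs.
\end{quote}
The lemma is the case $\ell=0$ with $\Rr=\Pp$. For $\ell=h-1$ the family $\Rr$ is
empty, since any member would form a $K_h$ minor together with
$Z_1,\ldots,Z_{h-1}$.

Let $\ell\le h-2$. Consider the intersection graph of $\Rr$, in which two members
are neighbors if they share a vertex. Different components of this graph occupy
disjoint vertex sets of $G$ and can use the same classes. So assume that it is
connected. Fix $R_0\in\Rr$, and let the layer $\Rr_i$ consist of the members at
distance $i$ from $R_0$.

In the union of $\Rr_0\cup\Rr_1$, every vertex can be reached from a fixed vertex
of $R_0$ by a $2^{\ell+1}$-zigzag. This union is therefore shallow, and we give
it a class of its own.

Now fix $i\ge2$, and let $Z$ be the set of vertices covered by
$\Rr_0\cup\cdots\cup\Rr_{i-2}$. This set is connected and disjoint from every
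$Z_j$. It is adjacent to every $Z_j$ because it contains $V(R_0)$. Each
$R\in\Rr_i$ is disjoint from $Z$, and some $R'\in\Rr_{i-1}$ meets both $R$ and
$Z$. Take a $2^\ell$-zigzag in $R'$ from a vertex of $R$ to a vertex of $Z$, and
stop it just before it first enters $Z$. Let $R^+$ be the union of $R$ and this
truncated walk.

The subgraph $R^+$ is disjoint from and adjacent to each of
$Z_1,\ldots,Z_\ell,Z$. Any two of its vertices are joined in it by a
$2^{\ell+1}$-zigzag. Hence the induction hypothesis applies to
$\{R^+\colon R\in\Rr_i\}$. It yields at most $p_{\ell+1}$ classes of clusters
that cover $\Rr_i$ and lie in the union of $\Rr_{i-1}\cup\Rr_i$.

Members of layers whose indices differ by at least two are vertex-disjoint. Thus
the clusters obtained for $i$ and $i'$ are vertex-disjoint whenever
$|i-i'|\ge3$, and all indices with the same residue modulo $3$ can share their
classes. In total we use at most $3p_{\ell+1}+1=p_\ell$ classes.
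\end{proof}

\subsection{Constructing a tree}

We will apply Lemma~\ref{lem:cover} to parts of an optimum solution, so the
algorithm will not know the clusters. The next lemma computes a substitute for a
cluster from a list of sets to which the cluster is adjacent.

\begin{lemma}\label{lem:tree}
There is a deterministic procedure $\Tree(B,\Yy)$, where $B\subseteq V(G)$ and
$\Yy$ is a nonempty family of subsets of $B$, that runs in time
$3^{|\Yy|}(an)^{\Oh(1)}$. It either fails, or returns a rooted tree
$W\subseteq G-B$ and a vertex $v_Y\in V(W)$ for each $Y\in\Yy$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item $v_Y$ is adjacent to $Y$;
\item the path $W_Y$ in $W$ from the root to $v_Y$ is an $a$-zigzag;
\item $W$ is the union of the paths $W_Y$.
\end{enumerate}
If some shallow subgraph $X\subseteq G-B$ is adjacent to every $Y\in\Yy$, then
the procedure does not fail and $c(W)\le a\cdot c(X)$.
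\end{lemma}

\begin{proof}
Build an auxiliary digraph from $a$ copies of $G-B$, reversing all arcs in the
even-numbered copies. Write $(v,i)$ for the $i$-th copy of $v$, and add zero-cost
arcs from $(v,i)$ to $(v,i+1)$ for all $v$ and $i<a$. For each $Y\in\Yy$ add a
target vertex, with a zero-cost arc to it from $(v,a)$ whenever $v$ is adjacent
to $Y$. Apply Theorem~\ref{thm:dw} with each root $(r,1)$, $r\notin B$, and keep
the cheapest result. If there is no result, fail.

Let $(r,1)$ be the chosen root, and let $X'\subseteq G-B$ be the projection of
the result. For every $Y$ there is a vertex $v_Y$ adjacent to $Y$ that is reached
from $r$ in $X'$ by $a$ runs, alternately forward and backward, the first being
forward. Put $V_0=\{r\}$. For $i=1,\ldots,a$, let $V_i$ be the set of vertices
reached from $V_{i-1}$ by one run in $X'$, which is forward for odd $i$ and
backward for even $i$. A graph search in this direction extends a tree on
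$V_{i-1}$ to a tree on $V_i$. By induction, the tree path from $r$ to any vertex
of $V_i$ is an $i$-zigzag. Every $v_Y$ lies in $V_a$, and we let $W$ be the union
of the tree paths from $r$ to these vertices. Properties (i)--(iii) hold, and
$c(W)$ is at most the cost of the auxiliary solution.

Finally, suppose $X$ exists, and let $r$ witness that it is shallow. As
$2^{h-1}\le a-1$, every $2^{h-1}$-zigzag can be written as $a$ alternating runs
starting with a forward one. Hence the $a$ copies of $X$, together with the added
zero-cost arcs, connect $(r,1)$ to all targets. Their cost is $a\cdot c(X)$.
\end{proof}

We divide each such tree $W$ into a small number of parts. For $v\in V(W)$ let
\[
\lambda(v)=\{Y\in\Yy\colon v\text{ lies on }W_Y\}.
\]
This set is nonempty by~(iii).

\begin{definition}[Segments and cones]
A \emph{segment} of $W$ is a maximal set $\sigma$ of vertices with the same value
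of $\lambda$. We denote this value by $\lambda(\sigma)$. The \emph{cone} of
$\sigma$, denoted by $\cone(\sigma)$, consists of the vertices of $\sigma$ and
all their descendants in $W$. For each terminal $t$ we also regard $\{t\}$ as a
segment, with cone $\{t\}$.
\end{definition}

\begin{claim}\label{cl:segments}
The tree $W$ has at most $2|\Yy|$ segments, and each is the vertex set of a
subpath of some $W_Y$.
\end{claim}

\begin{proof}
If $\lambda(u)$ and $\lambda(v)$ share an element $Y$, then $u$ and $v$ both lie
on $W_Y$. So one of them, say $u$, is an ancestor of the other, and
$\lambda(u)\supseteq\lambda(v)$. The values of $\lambda$ therefore form a laminar
family of nonempty subsets of $\Yy$, which has at most $2|\Yy|$ members. If
$\lambda(u)=\lambda(v)$, then every vertex between $u$ and $v$ has the same value.
\end{proof}

Thus $\cone(\sigma)$ is the subtree rooted at the top vertex of $\sigma$. In
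particular, it is connected, and the cones of two different segments of $W$ are
disjoint or strictly nested.

\subsection{The recursive construction}\label{sec:recursion}

We now define a good skeleton with the help of a fixed optimum solution $F$.
Section~\ref{sec:proofskeleton} shows how to find this skeleton without knowing
$F$.

\begin{definition}[State]
A \emph{state of depth $\ell$} is a triple $(B,\Ss,\Ee)$, where:
\begin{itemize}[nosep]
\item $B$ is the disjoint union of $T$ and the vertex sets of $\ell$ trees
returned by Lemma~\ref{lem:tree};
\item $\Ss$ is a family of segments of these trees and terminals;
\item $\Ee$ is a family of dipaths of $F$, called \emph{ears}. Every ear has at
least one arc, has both ends in $\bigcup\Ss$, and has no inner vertex in $B$.
\end{itemize}
An \emph{antichain} is a subfamily of $\Ss$ whose members have pairwise disjoint
cones.
\end{definition}

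The initial state has depth $0$, with $B=T$ and $\Ss=\{\{t\}\colon t\in T\}$. To
obtain its ears, choose an $s_i$--$t_i$ dipath in $F$ for every $i$, and cut
these dipaths at all terminals.

A state $(B,\Ss,\Ee)$ is processed as follows. Ears with a single arc are set
aside. Removing both ends of any other ear leaves a dipath in $G-B$, called its
\emph{interior}. Apply Lemma~\ref{lem:cover} to the interiors, assign each of
these ears to one cluster containing its interior, and discard the clusters that
receive no ear. For each remaining cluster $X$, let
\begin{itemize}[nosep]
\item $\Ee_X$ be the family of ears assigned to $X$;
\item $\Ss_X$ be the family of segments in $\Ss$ that contain an end of an ear
from $\Ee_X$;
\item $\Yy_X$ be the family of those members of $\Ss_X$ whose cones are
inclusion-minimal within $\Ss_X$.
\end{itemize}
Note that $X\subseteq G-B$, that $X$ is adjacent to every member of $\Ss_X$, and
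that $\Yy_X$ is an antichain. Moreover, the cone of every member of $\Ss_X$
contains the cone of a member of $\Yy_X$.

Call $X$ \emph{narrow} if $|\Yy_X|\le w$, and \emph{wide} otherwise. Narrow
clusters are not processed further. For a wide cluster $X$, let
$W=\Tree(B,\Yy_X)$. By Lemma~\ref{lem:tree}, this call succeeds and
$c(W)\le a\cdot c(X)$. We create a \emph{child} state $(B',\Ss',\Ee')$ with
\[
B'=B\cup V(W),\qquad \Ss'=\Ss_X\cup\{\text{segments of }W\},
\]
where $\Ee'$ is obtained by cutting the ears of $\Ee_X$ at all their vertices in
$W$. This is a state whose depth is larger by one, and we process it recursively.
Trees in different branches of the recursion may intersect.

Let $\Qq$ be the following skeleton. It contains the one-vertex dipaths of the
terminals. In addition, for every tree $W$ constructed in the recursion and each
of its paths $W_Y$, it contains the at most $a$ dipaths that form $W_Y$. Thus
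$G_\Qq$ is the union of the terminals and all the trees.

\subsection{Depth and size of the recursion}

We show that large antichains at large depth yield complete bipartite minors. Say
that a family $\Aa$ of segments is \emph{$\ell$-anchored in $B$} if $B$ contains
pairwise disjoint connected sets $Z_1,\ldots,Z_\ell$ and $C_\sigma$, for
$\sigma\in\Aa$, such that $\cone(\sigma)\subseteq C_\sigma$ and every $C_\sigma$
is adjacent to every $Z_j$.

\begin{lemma}\label{lem:minor}
Let $(B,\Ss,\Ee)$ be a state of depth $\ell$ in the recursion. Every antichain in
$\Ss$ can be partitioned into at most $2^\ell$ parts so that each part with at
least two members is $\ell$-anchored in $B$.
\end{lemma}

\begin{proof}
For $\ell=0$, take a single part and $C_\sigma=\sigma$. Assume the statement for
a state $(B,\Ss,\Ee)$ of depth $\ell$. Let $(B',\Ss',\Ee')$ be its child for a
cluster $X$, and let $W$ be the new tree. Split an antichain $\Aa\subseteq\Ss'$
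into $\Aa_{\mathrm{old}}=\Aa\cap\Ss_X$ and the family $\Aa_{\mathrm{new}}$ of its
segments in $W$. It suffices to partition each of the two into at most $2^\ell$
suitable parts.

\medskip\noindent\emph{Old segments.}
Partition $\Aa_{\mathrm{old}}$ by the induction hypothesis, and consider a part
with at least two members. Keep its sets $Z_1,\ldots,Z_\ell$ and $C_\sigma$, and
add $Z_{\ell+1}=V(W)$. The new set is connected and disjoint from $B$. For each
$\sigma$ in the part, $\cone(\sigma)$ contains some $Y\in\Yy_X$, and $v_Y$ is
adjacent to $Y$. So $Z_{\ell+1}$ is adjacent to $C_\sigma$, and the part is
$(\ell+1)$-anchored in $B'$.

\medskip\noindent\emph{New segments.}
For each $\sigma\in\Aa_{\mathrm{new}}$ choose $y(\sigma)\in\lambda(\sigma)$. Then
$v_{y(\sigma)}\in\cone(\sigma)$. These cones are disjoint, so $y$ is injective.
Its image is a subfamily of $\Yy_X$, and hence an antichain in $\Ss$. Partition
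the image by the induction hypothesis and pull the partition back to
$\Aa_{\mathrm{new}}$.

Let $\Aa'$ be a part with at least two members, and let $Z_1,\ldots,Z_\ell$ and
$C_{y(\sigma)}$ witness that $y(\Aa')$ is $\ell$-anchored in $B$. Define
\[
C_\sigma=C_{y(\sigma)}\cup\cone(\sigma)\quad\text{for }\sigma\in\Aa',
\qquad
Z_{\ell+1}=V(W)\setminus\bigcup_{\sigma\in\Aa'}\cone(\sigma).
\]
The sets $C_\sigma$ and $Z_1,\ldots,Z_{\ell+1}$ are pairwise disjoint subsets of
$B'$. Each $C_\sigma$ is connected, because $v_{y(\sigma)}$ is adjacent to
$y(\sigma)\subseteq C_{y(\sigma)}$. It is adjacent to $Z_1,\ldots,Z_\ell$ because
$C_{y(\sigma)}$ is.

It remains to check $Z_{\ell+1}$. It arises from $W$ by removing at least two
pairwise disjoint full subtrees, so none of these subtrees contains the root.
Hence $Z_{\ell+1}$ contains the root and is closed under taking ancestors, which
makes it connected. For $\sigma\in\Aa'$, the parent of the top vertex of $\sigma$
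lies in no removed cone, again by disjointness. So $Z_{\ell+1}$ is adjacent to
$C_\sigma$, and $\Aa'$ is $(\ell+1)$-anchored in $B'$.
\end{proof}

\begin{lemma}\label{lem:size}
Every state in the recursion has depth at most $h$. The sum of $|\Ss|$ over all
states is at most $M=4k\cdot6^{h(h+1)}$.
\end{lemma}

\begin{proof}
An $h$-anchored family with at least $h$ members gives a $K_{h,h}$ minor, and
contracting a perfect matching then gives a $K_h$ minor. So by
Lemma~\ref{lem:minor}, every antichain at depth $h$ has at most $2^h(h-1)\le w$
members. A state of depth $h$ therefore has no wide cluster and no child.

For the second statement, fix a state $(B,\Ss,\Ee)$ and one of the at most $p$
classes of its clusters. The wide clusters of this class and the segments of
$\Ss$ are pairwise disjoint and connected. Let $m$ be the number of adjacent
pairs formed by such a cluster and such a segment. Every wide cluster is in more
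than $w$ pairs, so the class has at most $m/w$ wide clusters. Contract these
clusters and the segments. Theorem~\ref{thm:mader} gives
\[
m\le2^h\bigl(|\Ss|+m/w\bigr)\le2^h|\Ss|+m/2,
\]
that is, $m\le2^{h+1}|\Ss|$. Summing over the classes, we get
$\sum_{X\text{ wide}}|\Ss_X|\le p\,2^{h+1}|\Ss|$.

By Claim~\ref{cl:segments}, the child for $X$ has at most $3|\Ss_X|$ segments. So
from one depth to the next, the total number of segments grows by a factor of at
most $3p\,2^{h+1}=6^{h+1}$. The initial state has at most $2k$ segments, and
summing over the depths $0,\ldots,h$ gives the bound.
\end{proof}

\subsection{Replacing ears by links}

\begin{lemma}\label{lem:narrow}
For every narrow cluster $X$ there is a set of links of total cost at most
$(aw)^2\,c(\Ee_X)$ whose addition to $G_\Qq$ makes the last vertex of every ear
in $\Ee_X$ reachable from its first vertex.
\end{lemma}

\begin{proof}
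We first cover $\bigcup\Ss_X$ by at most $aw$ dipaths of $\Qq$. Consider
$\tau\in\Yy_X$. If $\tau$ is a terminal segment, take its one-vertex dipath.
Otherwise $\tau$ is a segment of some tree $W$. Choose $Y\in\lambda(\tau)$ and
take the at most $a$ dipaths forming $W_Y$. Every $\sigma\in\Ss_X$ with
$\cone(\sigma)\supseteq\cone(\tau)$ is a segment of $W$ with
$Y\in\lambda(\sigma)$, so it lies on $W_Y$. Since $|\Yy_X|\le w$, and the cone of
each member of $\Ss_X$ contains the cone of some $\tau\in\Yy_X$, we obtain the
desired cover.

Let $D$ be the union of the ears in $\Ee_X$. Fix an ordered pair $(Q,Q')$ of
dipaths from the cover, possibly equal, and consider the dipaths of $D$ that
start on $Q$ and end on $Q'$. Say that such a dipath from $x$ to $y$
\emph{dominates} one from $x'$ to $y'$ if $x'$ is not later than $x$ on $Q$, and
$y$ is not later than $y'$ on $Q'$. This relation is reflexive and transitive.
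Choose a family $\Pp$ of such dipaths, of minimum cardinality, so that every ear
of $\Ee_X$ from $Q$ to $Q'$ is dominated by a member of $\Pp$.

The members of $\Pp$ are pairwise vertex-disjoint. Indeed, if two of them met,
their union would contain a dipath from the later of their starts to the earlier
of their ends. This dipath dominates both and could replace them.

For each member of $\Pp$, going from $x$ to $y$, we create the link $(x,y)$. By
disjointness, these links cost at most $c(D)=c(\Ee_X)$ in total. If this member
dominates an ear from $x'$ to $y'$, then we can go from $x'$ to $x$ along $Q$,
take the link, and go from $y$ to $y'$ along $Q'$. Taking the links for all the
at most $(aw)^2$ pairs $(Q,Q')$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cost}
We have $c(\Qq)+\ext(\Qq)\le4(aw)^2p^{h+1}\cdot\opt$.
\end{lemma}

\begin{proof}
Let $L$ consist, over all states, of one link for each ear with a single arc,
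joining its ends, and of the links from Lemma~\ref{lem:narrow} for each narrow
cluster. We claim that after adding $L$ to $G_\Qq$, the last vertex of every ear
of every state is reachable from its first vertex. For single arcs and for ears
of narrow clusters this holds by the choice of $L$. An ear of a wide cluster is a
concatenation of ears of a child state, so the claim follows by induction from
the bottom of the recursion. For the initial state, the claim shows that $L$
completes $\Qq$.

To bound the cost, fix a state $(B,\Ss,\Ee)$. Every vertex lies in at most $p$ of
its clusters, and the clusters are subgraphs of $\bigcup\Ee$. Moreover, every arc
of an ear in $\Ee_X$ has an endpoint outside $B$, and every such endpoint lies in
$X$. Hence
\[
\sum_Xc(X)\le p\cdot c(\Ee)\qquad\text{and}\qquad
\sum_Xc(\Ee_X)\le p\cdot c(\Ee).
\]
So the trees and links created when processing this state cost at most
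\[
\bigl(ap+1+(aw)^2p\bigr)\,c(\Ee)\le2(aw)^2p\cdot c(\Ee).
\]
The child for $X$ satisfies $c(\Ee')=c(\Ee_X)$, and the initial state satisfies
$c(\Ee)\le\opt$. Thus the sum of $c(\Ee)$ over the states of depth $\ell$ is at
most $p^\ell\cdot\opt$. By Lemma~\ref{lem:size}, the sum over all states is at
most $2p^h\cdot\opt$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:skeleton}}\label{sec:proofskeleton}

The bound of Lemma~\ref{lem:cost} is $2^{\Oh(h^2)}\cdot\opt$, so it remains to
compute a short list that contains $\Qq$. The point is that $\Qq$ depends on $F$
only through the arguments of the calls to $\Tree$, and these arguments have
short descriptions.

A \emph{script} is a possibly empty sequence $(\pi_1,I_1),\ldots,(\pi_m,I_m)$,
where $\pi_j\in\{0,\ldots,j-1\}$, each $I_j$ is a nonempty subset of
$\{1,\ldots,M\}$, and $\sum_j|I_j|\le M$. In particular $m\le M$, and there are
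$M^{\Oh(M)}$ scripts.

To execute a script, start with $B_0=T$ and the terminal segments. Segments are
numbered consecutively as they are created, in a fixed order within each tree. In
step $j$, let $\Yy_j$ be the family of segments whose numbers are in $I_j$.
Compute $\Tree(B_{\pi_j},\Yy_j)$, create the segments of the returned tree, and
let $B_j$ be the union of $B_{\pi_j}$ and the vertex set of this tree. We abandon
the script if it names a segment that does not exist or is not contained in
$B_{\pi_j}$, or if a call fails. Otherwise we form a skeleton from the terminals
and the computed trees, as in Section~\ref{sec:recursion}, and add it to the
list. This skeleton has at most $2k+aM$ dipaths.

Now order the states of the recursion so that parents precede their children.
Each state other than the initial one corresponds to one call $\Tree(B,\Yy_X)$,
where $B$ is the first component of its parent. The segment family of the state
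contains both $\Yy_X$ and all segments created by this call. So by
Lemma~\ref{lem:size}, at most $M$ segments are created altogether, including the
terminal ones, and the families $\Yy_X$ used in the calls have total size at most
$M$. The sequence of calls is therefore described by a script. Since $\Tree$ is
deterministic, this script produces $\Qq$.

Executing one script takes time $2^{\Oh(M)}(an)^{\Oh(1)}$. As $M=\Oh_h(k)$, the
list has $2^{\Oh_h(k\log k)}$ members and is computed in time
$2^{\Oh_h(k\log k)}n^{\Oh(1)}$. This proves Theorem~\ref{thm:skeleton}.

\section{Completing a skeleton}\label{sec:complete}

We turn to Theorem~\ref{thm:complete}. Now $G$ is an arbitrary digraph and $\Qq$
is any skeleton with $q$ dipaths. Let $d(x,y)$ be the distance from $x$ to $y$ in
$G$ after the costs of all arcs of $G_\Qq$ are set to zero, and put
$\Delta=\max_id(s_i,t_i)$. If $\Delta=0$, then adding $d$-shortest
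$s_i$--$t_i$ dipaths to $G_\Qq$ gives a solution of cost $c(\Qq)$. So we assume
that $\Delta>0$.

For the analysis, fix a set $L$ of links that completes $\Qq$ and minimizes
$\Lambda=\sum_{(x,y)\in L}d(x,y)$. Then
\begin{equation}\label{eq:lambda}
\Lambda\le\ext(\Qq)\qquad\text{and}\qquad\Delta\le\Lambda\le k\Delta.
\end{equation}
The first inequality holds because $d\le\dist$. The second follows from the
triangle inequality, and the third holds because the links $(s_i,t_i)$ complete
$\Qq$.

\subsection{Reducing the number of links}

The size of $L$ need not be bounded in terms of $k$ and $q$, so we first merge
links into longer pieces. Let $H$ be the digraph obtained from $G_\Qq$ by adding
the links of $L$ as arcs, omitting loops and duplicates. The sum of $d(x,y)$ over
the arcs $(x,y)$ of $H$ is at most $\Lambda$.

Give the arcs of $H$ distinct powers of two as auxiliary lengths, so that
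shortest dipaths are unique. Let $P_i$ be the shortest $s_i$--$t_i$ dipath in $H$
for these lengths. By uniqueness,
\begin{equation}\label{eq:consistent}
\text{if $x$ precedes $y$ on both $P_i$ and $P_j$, then }P_i[x,y]=P_j[x,y].
\end{equation}

For every ordered triple $(i,j,l)\in\{1,\ldots,k\}^3$, mark the first and the
last vertex of $P_i$ that lie on both $P_j$ and $P_l$, if there are any. Let $U$
be the set of marked vertices. Then $|U|\le2k^3$, and the triples $(i,i,i)$ show
that $T\subseteq U$. Cut every $P_i$ at all its vertices in $U$, and call the
resulting dipaths \emph{pieces}. Identical pieces coming from different paths are
counted once. There are at most $2k^4$ pieces.

\begin{lemma}\label{lem:pieces}
Every arc of $H$ lies in at most four pieces.
\end{lemma}

\begin{proof}
A piece containing an arc $(u,v)$ is determined by its prefix up to $u$ and its
suffix from $v$. We show that at most two different suffixes occur. The same
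argument with all arcs reversed applies to prefixes, which gives the lemma.

If $v\in U$, then the only suffix is $v$ itself. So let $v\notin U$, and suppose
that three pieces through $(u,v)$ have pairwise different suffixes. They come
from three different paths, say $P_1,P_2,P_3$. Let $z_i$ be the last vertex of
$P_i$ that lies on all three paths. Since $z_i\in U$ and $v$ lies on all three
paths, $z_i$ comes strictly after $v$ on $P_i$.

Let $j\in\{1,2,3\}$ be different from $i$. If $z_i$ also came after $v$ on $P_j$,
then $P_i[v,z_i]=P_j[v,z_i]$ by~\eqref{eq:consistent}. As $z_i$ is marked, the
two suffixes would be equal. Hence $z_i$ precedes $v$ on $P_j$.

In particular, both $z_1$ and $z_2$ precede $v$ on $P_3$. By symmetry, assume
that $z_2$ lies on $P_3[z_1,v]$. Since $z_1$ precedes $v$ on $P_2$ as well,
\eqref{eq:consistent} gives $P_2[z_1,v]=P_3[z_1,v]$. So $z_2$ precedes $v$ on
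$P_2$, a contradiction.
\end{proof}

Applying the triangle inequality along each piece, we conclude that
\begin{equation}\label{eq:pieces}
\sum_{\text{pieces }P}d\bigl(\mathrm{start}(P),\mathrm{end}(P)\bigr)\le4\Lambda.
\end{equation}

\subsection{Combinatorial types}

We cannot afford to guess the marked vertices. We guess only the dipaths on which
they lie and the rounded costs of the pieces. Put $\delta=\Delta/(2k^4)$.

\begin{definition}[Combinatorial type]
A \emph{type} consists of:
\begin{itemize}[nosep]
\item a set of variables $\{1,\ldots,m\}$ with $m\le2k^3$;
\item a dipath $Q_z\in\Qq$ for every variable $z$;
\item a list of at most $2k^4$ \emph{constraints} $(z,z',b)$, where $z,z'$ are
variables and $b\in\{0,\delta,2\delta,\ldots,2k^5\delta\}$.
\end{itemize}
Its \emph{budget} is the sum of the numbers $b$ over all constraints. A
\emph{realization} assigns to every variable $z$ a vertex $\varphi(z)$ of $Q_z$
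so that $d(\varphi(z),\varphi(z'))\le b$ for every constraint $(z,z',b)$.
\end{definition}

There are $(kq)^{\Oh(k^4)}$ types. For a realization $\varphi$, let $G_\varphi$
be the union of $G_\Qq$ and, for each constraint $(z,z',b)$, a $d$-shortest
dipath of $G$ from $\varphi(z)$ to $\varphi(z')$. The cost of $G_\varphi$ is at
most $c(\Qq)$ plus the budget.

\begin{lemma}\label{lem:type}
Some type of budget at most $5\Lambda$ has a realization, and $G_\varphi$ is a
solution for every realization $\varphi$ of this type.
\end{lemma}

\begin{proof}
Identify the variables with the vertices of $U$. If $z$ is a terminal, let $Q_z$
be its one-vertex dipath. Otherwise let $Q_z$ be any dipath of $\Qq$ through $z$.
For each piece, going from $z$ to $z'$, add the constraint $(z,z',b)$, where $b$
is $d(z,z')$ rounded up to a multiple of $\delta$. This value is allowed, since
$d(z,z')\le\Lambda\le k\Delta=2k^5\delta$. The identity map is a realization. By
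\eqref{eq:pieces} and \eqref{eq:lambda}, the budget is at most
$4\Lambda+2k^4\delta=4\Lambda+\Delta\le5\Lambda$.

Let $\varphi$ be any realization of this type. It fixes all terminals. Let
$s_i=z_0,z_1,\ldots,z_r=t_i$ be the marked vertices of $P_i$ in order. Every two
consecutive ones are bound by a constraint, so $G_\varphi$ contains a dipath from
$\varphi(z_{j-1})$ to $\varphi(z_j)$ for each $j$. Hence $t_i$ is reachable from
$s_i$ in $G_\varphi$.
\end{proof}

\subsection{Solving the 2-CSP}

Finding a realization is a \textsc{2-CSP} in which every domain is linearly
ordered by the direction of its dipath. Moving forward along this dipath is free,
which makes the problem easy.

\begin{lemma}\label{lem:csp}
Given a type, one can in polynomial time find a realization or conclude that none
exists.
\end{lemma}

\begin{proof}
Initially, let $\varphi(z)$ be the first vertex of $Q_z$ for every $z$. While
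some constraint $(z,z',b)$ is violated, advance $\varphi(z')$ to the next vertex
of $Q_{z'}$. If there is no next vertex, report that no realization exists. The
process makes at most $mn$ advances, and if it ends without such a report, then
$\varphi$ is a realization.

Suppose a realization $\psi$ exists. We show that $\varphi(z)$ is never later
than $\psi(z)$ on $Q_z$, for any $z$. This holds initially. Assume that it holds
when a constraint $(z,z',b)$ is found to be violated. Since the arcs of $Q_z$ are
free, we have $d(\varphi(z),\psi(z))=0$, and therefore
\[
d(\varphi(z),\psi(z'))\le d(\psi(z),\psi(z'))\le b<d(\varphi(z),\varphi(z')).
\]
So $\varphi(z')\ne\psi(z')$, which means that $\varphi(z')$ is strictly earlier
than $\psi(z')$. The advance is thus possible and preserves the invariant. In
particular, the process does not report failure.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:complete} and~\ref{thm:main}}

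\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Compute $d$ and $\Delta$; the case $\Delta=0$ was handled above. Enumerate all
types and apply Lemma~\ref{lem:csp} to each. Whenever a realization $\varphi$ is
found, test whether $G_\varphi$ is a solution, and return the cheapest solution
encountered. This takes time $(kq)^{\Oh(k^4)}n^{\Oh(1)}$. By Lemma~\ref{lem:type}
and~\eqref{eq:lambda}, the output costs at most
$c(\Qq)+5\Lambda\le c(\Qq)+5\,\ext(\Qq)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the list of Theorem~\ref{thm:skeleton}, apply Theorem~\ref{thm:complete}
to every skeleton on it, and return the cheapest result. Each skeleton has
$\Oh_h(k)$ dipaths, so the total running time is
$2^{\Oh_h(k^4\log k)}n^{\Oh(1)}$. For the skeleton $\Qq$ of
Section~\ref{sec:recursion}, Lemma~\ref{lem:cost} bounds the cost of the result by
\[
c(\Qq)+5\,\ext(\Qq)\le20\cdot64^h\cdot3^{h(h+1)}\cdot\opt
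=2^{\Oh(h^2)}\cdot\opt.\qedhere
\]
\end{proof}

\end{document}
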